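\documentclass[letterpaper,prl,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{times}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\arccot}{\operatorname{arccot}}
\newcommand{\sech}{\operatorname{sech}}
\begin{document}

\title{Steering of Gaussian light beyond the 50\% loss limit at any
level of squeezing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We assign to each entangled two-mode Gaussian state an effective
efficiency $\eta$, which for a lossy two-mode squeezed state is the
transmission to the steering party.  The EPR-paradox criterion holds
only for $\eta>0.5$.  We prove that non-Gaussian measurements
demonstrate steering whenever $\eta\geq0.376$, regardless of the
squeezing and of the loss on the other beam.  For identical beams
$\eta\geq0.35$ is sufficient.  The proof uses a relative entropy
inequality derived from Jensen's formula.  On the photon number
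diagram of Bowen {\it et al.}, the number of entangling photons that
guarantees steering in the presence of any number of excess photons
falls from $0.25$ to $0.095$.
\end{abstract}
\maketitle

{\it Steering} is the form of quantum correlation behind the paradox
of Einstein, Podolsky and Rosen (EPR) \cite{Einstein35}.  One party,
Alice, steers another, Bob, if the states that her measurements
prepare for him cannot be explained by a pre-existing ensemble of
local states \cite{Wiseman07}.  It allows entanglement to be verified
when Alice's apparatus is not trusted.  For optical beams it is usually
tested with the {\it EPR criterion} \cite{Reid88}, which requires the
product of Bob's conditional amplitude and phase variances to be below
unity.  Entanglement itself is tested with the {\it inseparability
criterion} \cite{Duan00,Simon00}.  Bowen {\it et al.}\ \cite{Bowen03}
showed in theory and experiment that loss separates the two.  When
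both beams are attenuated, inseparability persists at every
efficiency, but the EPR criterion fails at an efficiency of one half,
however strong the squeezing.  The same limit applies to all Gaussian
measurements \cite{Wiseman07,Kogias15}, and to any two measurements of
any kind \cite{Lami19}.

Larger sets of non-Gaussian measurements can do better.  Observables
built from pairs of number states pass the limit for moderately
squeezed light \cite{Wollmann16,Ji16,Xiang17}.  In the tests of
ref.~\cite{Ji16}, for example, the advantage ends at a squeezing
parameter just below one.  Numerical work found an advantage for some
pairs of identical beams, but not for those that are strongly squeezed
and mixed \cite{Benech21}.  Mehboudi {\it et al.}\ \cite{Mehboudi24}
proved that steering survives any pure loss on Alice's beam when Bob's
beam is lossless.  To our knowledge, one half has remained the best
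threshold that holds for all levels of squeezing once both beams are
degraded.

Here we lower that threshold by a fixed margin for every two-mode
Gaussian state.  We first reduce the state to two parameters, and
derive an inequality that must hold if it is not steerable.  With
homodyne detection this inequality returns the EPR criterion.  With
photon counting it is stronger for every state, and with measurements
adapted to an inverted oscillator it gives the uniform threshold.  We
then place the result on the photon number diagram of
ref.~\cite{Bowen03}.  The work is entirely analytical.

Consider an entangled Gaussian state whose covariance matrix $V$,
normalized to the shot noise, has blocks $A$ for Alice, $B$ for Bob,
and $C$ for their correlations.  Entanglement implies $\det C<0$ and
$\det B>1$ \cite{Simon00}.  Local Gaussian unitaries remove the mean
fields and make $B$ equal to $b$ times the identity.  The state is then
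obtained from a pure two-mode squeezed state of variance $b$ by sending
one beam to Alice through the Gaussian channel
$\Lambda:V_{\rm in}\mapsto TV_{\rm in}T^{\sf T}+N$, where
\begin{equation}
T=\frac{C\,{\rm diag}(1,-1)}{\sqrt{b^{2}-1}},\qquad N=A-b\,TT^{\sf T}.
\end{equation}
The uncertainty relation for $V$ is the condition for $\Lambda$ to be a
channel, namely $N\geq0$ and $\nu\geq|1-\tau|$, where $\tau=\det T$ and
$\nu=\sqrt{\det N}$.  With $\chi=\tr[{\rm adj}(N)TT^{\sf T}]\geq0$ we
have
\begin{equation}
\det A=\nu^{2}+b\chi+b^{2}\tau^{2},\quad
\det V=b^{2}\nu^{2}+b\chi+\tau^{2}.
\label{dets}
\end{equation}
The gain $\tau$ and the noise $\nu$ can therefore be read from measured
variances,
\begin{equation}
\tau=\frac{-\det C}{\det B-1},\qquad
\nu^{2}=\tau^{2}+\frac{\det V-\det A}{\det B-1},
\end{equation}
and eq.~(\ref{dets}) shows that $\tau\leq1$ whenever
$\det A\leq\det B$.  We call
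\begin{equation}
\eta=(1+\tau-\nu)/2
\label{eta}
\end{equation}
the {\it effective efficiency}.  For a two-mode squeezed state of
variance $v_{0}$ with transmissions $\eta_{A}$ and $\eta_{B}$, one finds
$\tau=\eta_{A}(v_{0}+1)/[\eta_{B}(v_{0}-1)+2]$ and $\eta=\eta_{A}$.

Both standard criteria depend on $\eta$ alone.  The inseparability
condition $\det V+1<\det A+\det B-2\det C$ \cite{Simon00} becomes
$\eta>0$.  The EPR criterion with optimal quadratures,
$\det V<\det A$ \cite{Kogias15}, becomes $\eta>1/2$.  Our main result
is that {\it Alice can steer Bob with projective measurements whenever}
\begin{equation}
\eta\geq0.376,\qquad\text{\it or}\qquad
\eta\geq0.35\ \ \text{\it and}\ \ \tau\leq1.
\label{main}
\end{equation}
The second case includes all pairs of identical beams, which are then
steerable in both directions.

To prove this we use the correspondence between steering and joint
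measurability \cite{Uola15,Kiukas17}.  Suppose a state is formed by
sending half of a pure state of full Schmidt rank through a channel
$\Lambda$.  By theorem~1 of ref.~\cite{Kiukas17}, Alice's measurements
$\{E_{j|s}\}$, with settings $s$ and outcomes $j$, fail to steer Bob
exactly when there are a single positive operator valued measure $G$
and probabilities $p(j|s,\lambda)$ such that
\begin{equation}
\Lambda^{*}(E_{j|s})=\int p(j|s,\lambda)\,G(d\lambda),
\label{JM}
\end{equation}
where $\Lambda^{*}$ is the channel in the Heisenberg picture.  Unitaries
at the input and output of $\Lambda$ do not affect whether this is
possible for all of Alice's measurements.  If $\nu=0$ then $\eta=1$ and
the EPR criterion applies.  Otherwise Gaussian unitaries bring $T$ and
$N$ to $\sqrt{\tau}$ and $\nu$ times the identity, and we assume this
form from now on.  The channel then commutes with the phase shifts
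$U_{\phi}=e^{i\phi\hat n}$.  It maps the vacuum to a thermal state
$\rho_{0}$ with $\bar n_{0}=\tau-\eta$ photons and finite entropy
$S_{0}$.

Our steering inequality compares the vacuum with a second input
$|g\rangle=\sum_{n}g_{n}|n\rangle$, termed the {\it probe}, which has
finite but arbitrary norm and $g_{0}\neq0$.  For a measurement
$\{E_{j}\}$ let $P_{j}=\tr(E_{j}\rho_{0})$ and
$Q_{j}=\tr[E_{j}\Lambda(|g\rangle\langle g|)]$.  If the phase shifted
measurements $E_{j|\phi}=U_{\phi}E_{j}U_{\phi}^{\dagger}$ do not steer
Bob, then
\begin{equation}
\sum_{j}P_{j}\ln\frac{P_{j}}{Q_{j}}\leq-\ln|\langle0|g\rangle|^{2}.
\label{ineq}
\end{equation}
To see this, suppose first that there are finitely many outcomes and
finitely many nonzero $g_{n}$.  Restricted to a finite block of number
states containing the probe, $G$ has a positive matrix density
$G_{\lambda}$ with respect to its trace measure $\mu$.  Define
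$|g_{z}\rangle=\sum_{n}z^{n}g_{n}|n\rangle$,
$f_{\lambda}(z)=\langle g_{z}|G_{\lambda}|g_{z}\rangle$ and
$u_{\lambda}=\langle0|G_{\lambda}|0\rangle$.  Phase covariance and
eq.~(\ref{JM}) give, for every $\phi$,
\[
P_{j}=\!\int\!p(j|\phi,\lambda)u_{\lambda}d\mu,\quad
Q_{j}=\!\int\!p(j|\phi,\lambda)f_{\lambda}(e^{i\phi})d\mu .
\]
Classical processing cannot increase relative entropy, so
\begin{equation}
\sum_{j}P_{j}\ln\frac{P_{j}}{Q_{j}}\leq
\int u_{\lambda}\ln\frac{u_{\lambda}}{f_{\lambda}(e^{i\phi})}\,d\mu .
\label{dpi}
\end{equation}
Now $f_{\lambda}$ is a sum of squared moduli of polynomials in $z$.  Its
logarithm is therefore subharmonic, and Jensen's formula gives
\begin{equation}
\int_{0}^{2\pi}\frac{d\phi}{2\pi}\ln f_{\lambda}(e^{i\phi})
\geq\ln f_{\lambda}(0)=\ln(|g_{0}|^{2}u_{\lambda}).
\end{equation}
Averaging eq.~(\ref{dpi}) over $\phi$ and using
$\int u_{\lambda}d\mu=1$ yields eq.~(\ref{ineq}).  The two integrals
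may be exchanged because the integrand is bounded below by the
integrable function $u_{\lambda}-f_{\lambda}(e^{i\phi})$.  A general
probe is the limit of its truncations, under which each $Q_{j}$
converges.  Infinitely many outcomes are handled by taking finer and
finer finite groupings.

The use of data processing to detect incompatible measurements is due
to Zhu and co-workers \cite{Zhu15}.  For probes close to the vacuum our
bound on $G$ reduces to the Fisher information trade-off of Gill and
Massar \cite{Gill00}.  The improvement comes from probes far from the
vacuum.

The simplest probe is a coherent state of real amplitude $\gamma$, for
which the right-hand-side of eq.~(\ref{ineq}) is $\gamma^{2}$.  With
homodyne detection the left-hand-side is $2\tau\gamma^{2}/(\tau+\nu)$,
and we recover the condition $\eta>1/2$.  Suppose instead that Alice
displaces her beam by $-\sqrt{\tau}\gamma$ and counts photons, and that
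$\bar n_{0}>0$.  Then $Q$ is a thermal distribution of mean
$\bar n_{0}$, while $P$ has mean $\bar n_{0}+\tau\gamma^{2}$.  Any
distribution on the nonnegative integers with mean $\bar n$ has entropy
at most $1+\ln(1+\bar n)$.  The left-hand-side is thus
$\tau\gamma^{2}\ln(1+1/\bar n_{0})-O(\ln\gamma)$, and the state is
steerable if
\begin{equation}
\eta>\tau-\frac{1}{e^{1/\tau}-1}.
\label{planck}
\end{equation}
This threshold increases with $\tau$ and is always below one half.  For
$\tau\leq1$ it is at most $(e-2)/(e-1)\approx0.418$.  It tends to one
half as $\tau\rightarrow\infty$, however, so a uniform margin needs a
different probe.

For a general probe we choose the measurement by the pinching method of
quantum hypothesis testing \cite{Hiai91}.  Let
$K=\Lambda(|g\rangle\langle g|)$ and $\ell=\tr[\rho_{0}\ln(1+K)]$.  If
the state is not steerable by projective measurements, then
\begin{equation}
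\ln|\langle0|g\rangle|^{2}\leq\ell+\ln(1+\ell)+S_{0}+2 .
\label{log}
\end{equation}
To show this, let $\Pi_{k}$ be the spectral projector on which
$k\leq\ln(1+K)<k+1$, for $k=0,1,\ldots$, and put
$r_{k}=\tr(\rho_{0}\Pi_{k})$.  Then $\sum_{k}kr_{k}\leq\ell$.  Alice
measures in a basis that diagonalizes $\Pi_{k}\rho_{0}\Pi_{k}$ within
each block.  Outcomes in block $k$ have $Q_{j}\leq e^{k+1}$, so
$\sum_{j}P_{j}\ln Q_{j}\leq\ell+1$.  The entropy of $P$ equals the
entropy of $r$, which is at most $1+\ln(1+\ell)$, plus the mean entropy
of the states $\Pi_{k}\rho_{0}\Pi_{k}/r_{k}$.  These states have the
same nonzero eigenvalues as
$\sqrt{\rho_{0}}\,\Pi_{k}\sqrt{\rho_{0}}/r_{k}$, whose average is
$\rho_{0}$.  By concavity their mean entropy is at most $S_{0}$.
Substituting these bounds in eq.~(\ref{ineq}) gives eq.~(\ref{log}).

We now assume $\eta\leq1/2$, so that $d=\nu-\tau=1-2\eta\geq0$.  We use
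quadratures $\hat x$ and $\hat p$ with $[\hat x,\hat p]=i$.  The probe
is a truncated {\it growing} Gaussian,
\begin{equation}
g_{L}(x)=e^{\epsilon(x+\xi)^{2}/2}\quad\text{for }|x+\xi|\leq L,
\label{probe}
\end{equation}
and zero elsewhere, with $0<\epsilon<\tau/\nu\leq1$.  We will let
$L\rightarrow\infty$ first and $\xi\rightarrow\infty$ afterwards.  A
Gaussian integral gives
\begin{equation}
\lim_{L\rightarrow\infty}\ln|\langle0|g_{L}\rangle|^{2}
=\frac{\epsilon\,\xi^{2}}{1-\epsilon}+\ln\frac{2\sqrt{\pi}}{1-\epsilon}.
\label{overlap}
\end{equation}
Writing $\tilde\sigma(x,s)=\langle x+s/2|\sigma|x-s/2\rangle$ for an
operator $\sigma$, the channel acts as
\begin{equation}
\tilde\sigma(x,s)\mapsto\frac{e^{-\nu s^{2}/4}}{\sqrt{\pi\nu}}
\int\! dx'\,e^{-(x-\sqrt{\tau}x')^{2}/\nu}\,
\tilde\sigma(x',\sqrt{\tau}s).
\label{kernel}
\end{equation}
It is convenient to move Alice's origin to $-\sqrt{\tau}\xi$, so that
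$\rho_{0}$ has mean position $x_{0}=\sqrt{\tau}\xi$.  By
eq.~(\ref{kernel}), the kernel of
$K_{L}=\Lambda(|g_{L}\rangle\langle g_{L}|)$ is nonnegative and
increases with $L$ to
\begin{equation}
\tilde K_{\infty}(x,s)=\alpha^{-1/2}
\exp\!\left(\frac{\epsilon x^{2}}{\alpha}-\frac{\beta s^{2}}{4}\right),
\label{Kinf}
\end{equation}
where $\alpha=\tau-\epsilon\nu$ and $\beta=\nu-\epsilon\tau$ are both
positive.  Using $2x^{2}\leq(x+s/2)^{2}+(x-s/2)^{2}$ and the
Cauchy-Schwarz inequality we obtain the quadratic form bound
\begin{equation}
K_{L}\leq c\,e^{\epsilon\hat x^{2}/\alpha},\qquad
c=\sqrt{4\pi/(\alpha\beta)},
\label{dom}
\end{equation}
for every $L$.

The limiting kernel describes an inverted oscillator.  Define
\begin{equation}
\hat H=\frac{\hat p^{2}}{2m}-\frac{m\hat x^{2}}{2},\quad
m=\sqrt{\frac{\epsilon\beta}{\alpha}},\quad
q=\cot\frac{\theta}{2}=\sqrt{\frac{\alpha\beta}{\epsilon}},
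\end{equation}
with $0<\theta<\pi$.  Fix $\zeta>\epsilon/\alpha$, and let
$\mathcal D$ be the dense space of wavefunctions of the form
$e^{-\zeta x^{2}/2}$ times a polynomial.  We claim that for all
$\psi\in\mathcal D$
\begin{equation}
\lim_{L\rightarrow\infty}\langle\psi|K_{L}|\psi\rangle
=c'\|e^{-\theta\hat H/2}\psi\|^{2},\qquad c'=c\cos\frac{\theta}{2}.
\label{limit}
\end{equation}
Let $W_{\psi}$ be the Wigner function of $\psi$, which is a polynomial
times $e^{-\zeta x^{2}-p^{2}/\zeta}$, and let $H(x,p)$ be the classical
Hamiltonian.  By dominated convergence and a Fourier transform of
eq.~(\ref{Kinf}) in $s$, the limit is
\[
c\!\int\! W_{\psi}\,e^{\epsilon x^{2}/\alpha-p^{2}/\beta}dx\,dp
=c\!\int\! W_{\psi}\,e^{-2\tan(\theta/2)H}dx\,dp .
\]
On the other hand, Mehler's formula \cite{Hormander95} states that for
real $t$
\begin{equation}
\langle\psi|e^{-it\hat H}|\psi\rangle=\sech\frac{t}{2}
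\int W_{\psi}\,e^{-2i\tanh(t/2)H}dx\,dp .
\label{mehler}
\end{equation}
Since $m\tan(\theta/2)=\epsilon/\alpha<\zeta$, the right-hand-side is
holomorphic in a neighbourhood of the segment from $t=0$ to
$t=-i\theta$.  The left-hand-side is the characteristic function of
$-\hat H$.  A characteristic function that is analytic at the origin is
given by its Fourier integral throughout a horizontal strip, which
extends to the nearest singularities on the imaginary axis
\cite{Lukacs70}.  Hence $\langle\psi|e^{-s\hat H}|\psi\rangle$ is
finite, and is given by eq.~(\ref{mehler}) at $t=-is$, for all $s$ in an
open interval containing $[0,\theta]$.  Setting $s=\theta$ proves
eq.~(\ref{limit}).

We also need $\mathcal D$ to be a core for $e^{-\theta\hat H/2}$, that
is, dense in its domain in the graph norm.  Suppose a vector $u$ of the
domain is orthogonal to $\mathcal D$ in the graph inner product.  For
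$\psi\in\mathcal D$ consider the complex measure
$(1+e^{-\theta E})\langle u|\mathsf P(dE)|\psi\rangle$, where
$\mathsf P$ is the spectral measure of $\hat H$.  All of its moments
vanish, because $\hat H^{n}\psi\in\mathcal D$.  By the Cauchy-Schwarz
inequality and the open interval just found, it integrates
$e^{\delta|E|}$ absolutely for some $\delta>0$.  It is therefore
determined by its moments, and is zero.  This gives
$\langle u|\psi\rangle=0$ for every $\psi\in\mathcal D$, so $u=0$ as
required.

We can now bound $\ell_{L}=\tr[\rho_{0}\ln(1+K_{L})]$.  For any
nonnegative self-adjoint operator $R$ and any vector $u$, the spectral
theorem gives
\begin{equation}
\langle u|\ln(1+R)|u\rangle=\!\int_{1}^{\infty}\!\frac{dt}{t}
\inf_{\psi}\left(\|u-\psi\|^{2}+\frac{\|R^{1/2}\psi\|^{2}}{t}\right)\!,
\label{var}
\end{equation}
where $\psi$ runs over any core of $R^{1/2}$.  Indeed the infimum is
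$\langle u|R/(t+R)|u\rangle$.  Take $R=K_{L}$, and average over the
eigenvectors $u$ of $\rho_{0}$ with their weights.  By
eq.~(\ref{limit}) and the core property, the upper limit of the
integrand as $L\rightarrow\infty$ is at most the integrand for
$R=c'e^{-\theta\hat H}$.  By eq.~(\ref{dom}) it is dominated, for every
$L$, by the integrand for $R=c\,e^{\epsilon\hat x^{2}/\alpha}$.  The
latter has a finite integral because $\tr(\rho_{0}\hat x^{2})$ is
finite.  Fatou's lemma then yields
\begin{align}
\limsup_{L\rightarrow\infty}\ell_{L}
&\leq\tr[\rho_{0}\ln(1+c'e^{-\theta\hat H})]\nonumber\\
&\leq\ln(1+c')+\theta\,[\tr(\rho_{0}\hat H^{2})]^{1/2}\nonumber\\
&=\tfrac12\theta m\tau\xi^{2}+O(\xi).
\label{ell}
\end{align}
The last step holds because $\rho_{0}$ is a fixed thermal state
displaced to $x_{0}=\sqrt{\tau}\xi$.

Comparing eqs.~(\ref{overlap}) and (\ref{ell}), we see that
eq.~(\ref{log}) is violated at finite $\xi$ and $L$ if
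$\epsilon/(1-\epsilon)>\theta m\tau/2$.  Since $m=q\epsilon/\alpha$,
$\theta/2=\arccot q$ and $\alpha=\tau(1-\epsilon)-\epsilon d$, this
condition is
\begin{equation}
\frac{\epsilon d}{\tau(1-\epsilon)}<1-q\arccot q .
\end{equation}
Put $w=\epsilon\nu/\tau$, and use the identity
$\alpha\beta=\tau\nu(1-\epsilon)^{2}-\epsilon d^{2}$.  The state is
steerable if, for some $0<w<1$,
\begin{equation}
\frac{d\sqrt{w}}{\sqrt{q^{2}+d^{2}}}<1-q\arccot q,\quad
q^{2}=\frac{(1-w)(\nu^{2}-w\tau^{2})}{w}.
\label{criterion}
\end{equation}

Both parts of eq.~(\ref{main}) follow from this criterion.  As $w$ runs
from 0 to 1, $q$ takes every positive value, so we are free to choose
$q$.  For the first part take $q=1/2$.  If $\eta\geq0.376$ then
$d\leq0.248$, and for every $\tau$
\[
\frac{d\sqrt{w}}{\sqrt{q^{2}+d^{2}}}<\frac{0.248}{\sqrt{0.25+0.248^{2}}}
<0.445<1-\frac{\arctan2}{2},
\]
the last quantity being $0.4464\ldots$.  For the second part take $q=1$.
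If $\eta\geq0.35$ and $\tau\leq1$ then $d\leq0.3$.  The quantity
$\nu^{2}-w\tau^{2}=(\tau+d)^{2}-w\tau^{2}$ increases with both $\tau$
and $d$, so $w\leq(1-w)(1.69-w)$, which forces $w<0.54$.  Hence
\[
\frac{d\sqrt{w}}{\sqrt{q^{2}+d^{2}}}<0.3\sqrt{\frac{0.54}{1.09}}
<0.212<1-\frac{\pi}{4},
\]
the last quantity being $0.2146\ldots$.  This completes the proof of
eq.~(\ref{main}).

The result takes a simple form on the photon number diagram of
ref.~\cite{Bowen03}.  Consider two identical beams with variance $v$ in
each quadrature.  Let $\Delta<1$ be the normalized variance of both the
squeezed amplitude and the squeezed phase combination, which is the
value of the inseparability criterion.  The diagram divides the total
photon number $v-1$ into $\bar n_{\rm min}=(\Delta+\Delta^{-1})/2-1$
photons needed for the entanglement and a remainder
$\bar n_{\rm excess}$.  For these states
$\tau=(v-\Delta)^{2}/(v^{2}-1)\leq1$ and $\nu=v(1-\tau)$, so that
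\begin{equation}
\eta=1-\Delta+\frac{(1-\Delta)^{2}}
{2(\bar n_{\rm min}+\bar n_{\rm excess})}.
\label{diagram}
\end{equation}
Excess photons reduce $\eta$, but never below $1-\Delta$.  The EPR
criterion survives an arbitrary number of them only if $\Delta\leq0.5$,
the familiar 3~dB limit \cite{Reid09}.  By eq.~(\ref{main}), two-way
steering survives an arbitrary number if $\Delta\leq0.65$, for which
1.9~dB is enough.  Equivalently, any such pair of beams that gives a
unity gain teleportation fidelity \cite{Braunstein98}
$1/(1+\Delta)\geq0.607$ is steerable both ways.
Table~\ref{summary} collects the thresholds.

\begin{table}[t]
\caption{Sufficient conditions for steering that hold at any level of
squeezing and mixedness.  The first column of numbers applies to all
two-mode Gaussian states, and the others to the identical beams of
eq.~(\ref{diagram}).}
\label{summary}
\begin{ruledtabular}
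\begin{tabular}{lcccc}
Test & $\eta$ above & $\eta$ above & $\Delta$ below &
$\bar n_{\rm min}$ above\\
\hline
EPR criterion & 0.5 & 0.5 & 0.5 & 0.25\\
Eq.~(\ref{planck}) & 0.5 & 0.419 & 0.581 & 0.151\\
Eq.~(\ref{criterion}) & 0.376 & 0.35 & 0.65 & 0.095
\end{tabular}
\end{ruledtabular}
\end{table}

These conditions are sufficient, and we do not claim that they are
necessary.  For weak squeezing, the number state tests of
refs.~\cite{Wollmann16,Ji16,Xiang17} can succeed where ours do not.  Our
violations also rely on a continuum of phase settings and on probes
with very small overlap with the vacuum, so they involve rare events.
They establish a property of the state, and finding an economical
experimental test of it is a separate problem.

In conclusion, the failure of the EPR criterion at 50\% loss does not
mark the end of steering for any Gaussian state, however strongly
squeezed or mixed.  Every two-mode Gaussian state with an effective
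efficiency of at least 0.376 is steerable, and identical beams remain
steerable in both directions up to at least 65\% loss.  Displaced photon
counting alone tolerates 58\% loss on identical beams.  On the photon
number diagram, $\bar n_{\rm min}\geq0.095$ guarantees steering whatever
the number of excess photons.

\begin{thebibliography}{99}
\bibitem{Einstein35} A.~Einstein {\it et al.}, Phys.~Rev. {\bf 47}, 777
(1935).
\bibitem{Wiseman07} H.~M.~Wiseman {\it et al.}, \prl {\bf 98}, 140402
(2007).
\bibitem{Reid88} M.~D.~Reid and P.~D.~Drummond, \prl {\bf 60}, 2731
(1988); M.~D.~Reid, \pra {\bf 40}, 913 (1989).
\bibitem{Duan00} L.-M.~Duan {\it et al.}, \prl {\bf 84}, 2722 (2000).
\bibitem{Simon00} R.~Simon, \prl {\bf 84}, 2726 (2000).
\bibitem{Bowen03} W.~P.~Bowen, R.~Schnabel, P.~K.~Lam, and T.~C.~Ralph,
\prl {\bf 90}, 043601 (2003).
\bibitem{Kogias15} I.~Kogias {\it et al.}, \prl {\bf 114}, 060403
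(2015).
\bibitem{Lami19} L.~Lami {\it et al.}, \prl {\bf 123}, 050501 (2019).
\bibitem{Wollmann16} S.~Wollmann {\it et al.}, \prl {\bf 116}, 160403
(2016).
\bibitem{Ji16} S.-W.~Ji {\it et al.}, Sci.~Rep. {\bf 6}, 29729 (2016).
\bibitem{Xiang17} Y.~Xiang {\it et al.}, \pra {\bf 96}, 042326 (2017).
\bibitem{Benech21} E.~Benech, A.~Auyuanet, and A.~Lezama,
arXiv:2103.10418.
\bibitem{Mehboudi24} M.~Mehboudi, F.~Rezaeinia, and S.~Rahimi-Keshari,
arXiv:2411.05920.
\bibitem{Uola15} R.~Uola {\it et al.}, \prl {\bf 115}, 230402 (2015).
\bibitem{Kiukas17} J.~Kiukas {\it et al.}, \pra {\bf 96}, 042331 (2017).
\bibitem{Zhu15} H.~Zhu, Sci.~Rep. {\bf 5}, 14317 (2015); H.~Zhu,
M.~Hayashi, and L.~Chen, \prl {\bf 116}, 070403 (2016).
\bibitem{Gill00} R.~D.~Gill and S.~Massar, \pra {\bf 61}, 042312 (2000).
\bibitem{Hiai91} F.~Hiai and D.~Petz, Commun.~Math.~Phys. {\bf 143}, 99
(1991); M.~Hayashi, J.~Phys.~A {\bf 35}, 10759 (2002).
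\bibitem{Hormander95} L.~H\"ormander, Math.~Z. {\bf 219}, 413 (1995).
\bibitem{Lukacs70} E.~Lukacs, {\it Characteristic Functions}, 2nd ed.
(Griffin, London, 1970), theorem 7.1.1.
\bibitem{Reid09} M.~D.~Reid {\it et al.}, Rev.~Mod.~Phys. {\bf 81}, 1727
(2009).
\bibitem{Braunstein98} S.~L.~Braunstein and H.~J.~Kimble, \prl {\bf 80},
869 (1998).
\end{thebibliography}
\end{document}
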